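\documentclass[twocolumn,aps,prl]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{{\cal E}}

\begin{document}
\title{First Passage Times with Slow Vacancies and the Family of
Time-Temperature-Transformation Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A quenched solid forms ferrite or martensite according to whether the
vacancies created by a nucleus have time to move. Rao and Sengupta
estimated the leading edge of the time-temperature-transformation (TTT)
diagram from a self-consistent Kramers formula. We derive the
first-passage probability from the Langevin equations, with exponents
that are exact for large barriers and any finite number of strain and
vacancy modes. The self-consistent formula turns out to be only a lower
bound on the steady nucleation time, which can be as large as its
square. With standard growth rules we obtain the TTT curves at finite
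transformed fractions: Avrami curves for ferrite, $C$-curves for
isothermal martensite, and horizontal lines with Koistinen-Marburger
spacing for athermal martensite.
\end{abstract}

\maketitle

A crystal cooled through a structural transition has two ways of leaving
its parent phase ({\it austenite}). If its atoms have time to diffuse,
it forms the equilibrium product ({\it ferrite}). Otherwise it may shear
into plates of a metastable product ({\it martensite}) \cite{NISH}. Much
of the heat treatment of steel consists of choosing between the two.

The choice is read off the TTT diagram, each curve of which gives the
holding time $t_\delta$ needed to transform a fraction $\delta$ at
temperature $T$. A theory of this diagram has three features to explain.
($a$) Ferrite curves are $C$-shaped and lie close together on a
logarithmic time axis. ($b$) The curves of {\it athermal} martensites
are nearly horizontal, begin at a temperature $M_s$, and follow the
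empirical Koistinen-Marburger law $1-\delta=e^{-\alpha(M_s-T)}$
\cite{KM}. ($c$) {\it Isothermal} martensites have $C$-curves of their
own.

Rao and Sengupta \cite{RS0,RS} traced the competition to the vacancy
field that a nucleus creates at its interface. They let this field relax
for a time $t$, computed the barrier $\Delta E^*(t)$, and estimated the
nucleation time from
\begin{equation}
\tau_n=\Gamma^{-1}\exp[\beta\,\Delta E^*(\tau_n)]\,,
\label{eq:sc}
\end{equation}
where $\beta=1/k_BT$ and $\Gamma$ is a microscopic rate. This gave the
$\delta\to0$ curve. The athermal or isothermal mode of nucleation was an
input, and the other curves were left open. Their later work on twinned
nuclei uses the same estimate \cite{RS2}. Results for $\delta>0$ have
come from phase-field simulations \cite{BA}, and from models in which
the number of nuclei is a fitted function of $T$ \cite{YB}. Equation
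(\ref{eq:sc}) also has a difficulty. It lets the vacancies relax during
the entire waiting time, although the nucleus that drives them is
present for a tiny part of it. What do the Langevin equations themselves
predict? In this Letter we answer this question in the limit of large
barriers, and use the answer to derive ($a$)--($c$).

Consider the strain $\epsilon$ and vacancy field $\phi$ in a finite
region around one nucleation site. A strain pattern deposits a misfit
$g[\epsilon]$ at once, and diffusion removes it slowly. We therefore
write $\phi=g[\epsilon]-\psi$, where the conserved field $\psi$ changes
only by diffusion. Let $x$ be a finite set of amplitudes describing the
strain. Let $y$ be the amplitudes of finitely many nonuniform modes of
$\psi$, scaled to have a common mobility $D=e^{-\beta A}$. With time in
units of $\Gamma^{-1}$,
\begin{equation}
\begin{split}
\dot x&=-\nabla_xF+\sqrt{2/\beta}\;\xi\,,\\
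\dot y&=-D\,\nabla_yF+\sqrt{2D/\beta}\;\xi'\,,
\end{split}
\label{eq:lang}
\end{equation}
where $\xi,\xi'$ are independent unit white noises. These equations
differ from those of Ref.\ \cite{RS} in two respects. The misfit follows
the nucleus instead of being an initial condition, and the vacancy
current carries the noise required by detailed balance.

The state $z=(x,y)$ lies in a box $\Omega=\Omega_x\times\Omega_y$ with
reflecting walls. The parent is $z=0$. The free energy $F$ is any smooth
function for which $V(y)=F(0,y)$ is convex, with minimum $V(0)=0$. The
nucleation time $\tau$ is the time of first entry into
$B=B_x\times\Omega_y$, where $B_x$ is a closed region of large nuclei
with a smooth boundary, not containing $x=0$.

The quench starts from a temperature $T_0\ge T$. Initially there is no
nucleus, and we take $x$ uniform in the shrunken box $\Omega_x/\beta$.
The vacancies still have the weight $e^{-\beta rV(y)}$, with $r=T/T_0$.
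We seek the probability $P(t)$ that $\tau\le t$, as $\beta\to\infty$ at
fixed $F$, $A>0$ and $r$.

The answer involves two barriers. Call a polygonal path in $\Omega$ a
{\it route}. A segment is {\it fast} if $y$ is constant on it, and {\it
slow} otherwise. The {\it height} of a route is the maximum along it of
\[
F\ \ \mbox{on fast segments}\,,\qquad F+A\ \ \mbox{on slow segments}\,.
\]
Let $H$ be the infimum of the heights of routes from the origin to the
interior of $B$. Let $V(y)+b(y)$ be the corresponding infimum for routes
that start at $(0,y)$ and have only fast segments, so that $b(y)$ is the
barrier at frozen $y$. Writing $[f]_+=\max(f,0)$, we shall prove the
following.

($i$) {\it Times longer than $1/D$.} Suppose that $H>A$ and that the
parent is the only local minimum of $F$ outside $B$. Fix a small $a>0$
and put $t_1=e^{\beta(A+a)}$. For all $t\ge t_1$,
\begin{equation}
1-P(t)=[1-P(t_1)]\,e^{-J(t-t_1)}\,,
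\label{eq:steady}
\end{equation}
with an error smaller than any exponential in $\beta$, where
\begin{equation}
J=e^{-\beta H+o(\beta)},\quad
P(t_1)\le e^{-\beta[r(H-A)-a]+o(\beta)}.
\label{eq:rate}
\end{equation}

($ii$) {\it Times shorter than $1/D$.} For $t=e^{\beta\theta}$ with
$0<\theta<A$, we have $P(t)\le e^{-\beta S(\theta)+o(\beta)}$, where
\begin{equation}
S(\theta)=\min_y\big\{rV(y)+[b(y)-\theta]_+\big\}\,.
\label{eq:S}
\end{equation}
Equality holds if, for some minimizing $y$, the frozen energy
$F(\cdot,y)$ has no local minimum outside $B_x$ other than $x=0$.

It is known from two-variable models in chemical kinetics that a slow
coordinate can divert the flux from the saddle and make the decay
nonexponential \cite{AH,BZ}. Minimax formulas are also standard for
Markov chains with exponentially small rates \cite{FW}. We know of no
earlier version of ($i$) and ($ii$) for diffusions in general
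landscapes. Our proofs adapt the path and capacity methods of
Refs.\ \cite{HKS,BEGK} to an exponentially small mobility and a start
out of equilibrium.

We write $f\lesssim f'$ if $f\le e^{\beta\eta}f'$ for large $\beta$,
where $\eta>0$ can be made arbitrarily small by a $\beta$-independent
choice of auxiliary parameters, such as the length $\rho$ below. {\it
Negligible} means smaller than any exponential in $\beta$, and $c$
denotes constants depending only on $F$ and $\Omega$. The generator of
Eq.\ (\ref{eq:lang}) is self-adjoint with respect to
$d\pi=e^{-\beta F}dz$, with quadratic form
\[
\E(w)=\beta^{-1}\!\int\big(|\nabla_xw|^2+D\,|\nabla_yw|^2\big)\,d\pi\,.
\]
Absorption in $B$ restricts this form to functions vanishing there. We
need three estimates.

The first bounds the probability $P_z(t)$ of nucleating from a given
$z$. If $u=0$ on a set $O$ and $u=1$ on $B$, then
\begin{equation}
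\int_OP_z(t)\,d\pi\le e\,t\,\E(u)\,.
\label{eq:cap}
\end{equation}
To see this, let $v(z)=\langle e^{-\tau/t}\rangle_z$. Then
$P_z(t)\le e\,v(z)$, $v=1$ on $B$, and $\int vw\,d\pi+t\,\E(v,w)=0$ for
all $w$ vanishing on $B$. Let $u_0$ minimize $\E$ among functions that
are $\le0$ on $O$ and $\ge1$ on $B$. By truncation, $0\le u_0\le1$.
Moving $u_0$ in the direction $u_0-v$ preserves the constraints, so
$\E(v,u_0)\le\E(u_0)\le\E(u)$. The choice $w=1-u_0$ now gives
$\int_Ov\,d\pi\le t\,\E(v,u_0)$, and Eq.\ (\ref{eq:cap}) follows.

The second estimate supplies a function $u$ when $H>A$. For
$\zeta\in\Omega$ and small $\rho$, put $z_\zeta=(1-\rho)z+\rho\zeta$.
The map $z\mapsto z_\zeta$ sends $\Omega$ into itself, preserves fast
segments, and changes $F$ by at most $c\rho$. Take $h$ slightly below
$H$. Let $B'$ be the open neighbourhood of $B$ of width
$2\rho\,{\rm diam}\,\Omega$. Let $R$ consist of $B'$ and all points
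joined to it by a route of height below $h$. Define $u(z)$ as the
average of the indicator $1_R(z_\zeta)$ over $\zeta\in\Omega$. This
function is Lipschitz, independent of $\beta$, and equal to $1$ on $B$.

Now $1_R$ is constant along fast segments on which $F<h$, and along all
segments on which $F<h-A$. Hence $\nabla_xu=0$ where $F<h-c\rho$, and
$\nabla u=0$ where $F<h-A-c\rho$. It follows that
\begin{equation}
\E(u)\lesssim e^{-\beta H}\,.
\label{eq:test}
\end{equation}
Moreover $u=0$ on $O_1=\rho\Omega_x\times\{V\le V_1\}$ if $0<V_1<h-A$
and $\rho$ is small enough. Indeed, for $z\in O_1$, join $z_\zeta$ to
the origin by a fast segment to $x=0$ and a straight slow segment. As
$V$ is convex, this route has height below $h$. If $z_\zeta$ were in
$R$, we could continue it to $B'$, and then into $B$ by a short fast
segment. The total height would be below $h+c\rho<H$, which is
impossible.

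The third estimate goes in the opposite direction. Given a route of
height $h$ from $z$ to $z'$, write $w(z_\zeta)-w(z'_\zeta)$ as the
integral of $\nabla w$ along its image. Apply the Schwarz inequality and
integrate over $\zeta$. Only $\nabla_xw$ appears on fast segments, so
\begin{equation}
\int_\Omega[w(z_\zeta)-w(z'_\zeta)]^2d\zeta
\le C\beta\,e^{\beta(h+c\rho)}\E(w)\,,
\label{eq:tube}
\end{equation}
where $C$ depends on the route and on $\rho$, but not on $\beta$.

We can now prove ($i$). For any $z$, the component of $\{F<F(z)+\eta\}$
containing $z$ either meets $B$ or contains a local minimum outside $B$.
That minimum must be the origin, and then $F(z)\ge0$. So $z$ has a route
of height at most $F(z)+\eta+A$ that ends inside $B$ or at the origin.
The cell $\{z_\zeta:\zeta\in\Omega\}$ is a neighbourhood of $z$ in
$\Omega$. For routes ending inside $B$, reduce $\rho$ until the last
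cell lies in $B$. Multiply Eq.\ (\ref{eq:tube}) by $e^{-\beta F(z)}$ and
sum over a finite cover of $\Omega$ by cells. For $w$ vanishing on $B$
this gives
\begin{equation}
\int w^2d\pi\lesssim e^{\beta A}\E(w)+\int_{\rho\Omega}w^2dz\,.
\label{eq:hardy}
\end{equation}
A nearly optimal route from the origin to $B$ likewise gives
\begin{equation}
\int_{\rho\Omega}w^2dz\lesssim e^{\beta H}\E(w)\,.
\label{eq:hardy2}
\end{equation}

Let $J=\lambda_1\le\lambda_2\le\cdots$ be the decay rates of the
absorbed process. Equations (\ref{eq:hardy}) and (\ref{eq:hardy2}) imply
$J\gtrsim e^{-\beta H}$. The trial function $1-u$ gives the reverse
bound, by Eq.\ (\ref{eq:test}) and $\pi(O_1)\gtrsim1$. If $w$ has zero
mean on $\rho\Omega$, Poincar\'e's inequality shows that the last term
of Eq.\ (\ref{eq:hardy}) is $\lesssim e^{\beta A}\E(w)$. This is a
single linear constraint on $w$, so $\lambda_2\gtrsim e^{-\beta A}$ by
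the min-max principle. In the eigenfunction expansion of $1-P(t)$, the
absolute values of the coefficients sum to at most $e^{c\beta}$, by the
Schwarz inequality. All terms after the first are therefore negligible
for $t\ge t_1$, which proves Eq.\ (\ref{eq:steady}).

To bound $P(t_1)$, take $V_1$ close to $H-A$. The initial probability of
$V>V_1$ is $\lesssim e^{-\beta rV_1}$. The remaining initial states lie
in $O_1$, with density $\lesssim e^{\beta(1-r)V_1}$ relative to $\pi$.
Equations (\ref{eq:cap}) and (\ref{eq:test}) give
\[
P(t_1)\lesssim e^{-\beta rV_1}+e^{\beta(1-r)V_1}\,t_1e^{-\beta H}\,,
\]
which completes the proof of ($i$).

We turn to ($ii$). In a time $t=e^{\beta\theta}\ll1/D$, the variable $y$
is driven by a drift of order $Dt$ and a Brownian term of variance of
order $Dt/\beta$. Except with negligible probability, it stays within
$\ell=e^{-\beta(A-\theta)/3}$ of its initial value. Fix $y_0$, and add
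reflecting walls that confine $y$ to $Q$, the part of $\Omega_y$ within
a cube of side $\rho$ centred on $y_0$. Subtract $V(y_0)$ from $F$, and
put $b=b(y_0)$ and $O=(\Omega_x/\beta)\times Q$. For the confined
process define
\[
p(t)=\int_OP_z(t)\,d\pi\,.
\]
In the cube, $F(x,y)$ differs from $F(x,y_0)$ by at most $c\rho$. Thus
$\pi(O)$ equals $1$, and the initial density relative to $\pi$ on $O$
equals $e^{-\beta rV(y_0)}$, up to the factors allowed by $\lesssim$.

If $b>0$, repeat the construction of $u$ using only fast segments at
$y_0$. The result depends on $x$ alone, vanishes on $O$, and has
$\E(u)\lesssim e^{-\beta b}$. Hence, for any $b\ge0$,
\begin{equation}
p(t)\lesssim\min(1,\,t\,e^{-\beta b})\,.
\label{eq:p}
\end{equation}
Trajectories starting in the central half of the cube reach the added
walls with negligible probability. Finitely many such halves cover
$\Omega_y$, which proves the upper bound in ($ii$).

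For the lower bound, let $y_0$ be the minimizer specified in ($ii$). The
argument for Eqs.\ (\ref{eq:hardy}) and (\ref{eq:hardy2}) applies to
$F(\cdot,y_0)$ with fast segments only. The factor $e^{\beta A}$ is then
absent, and $b$ replaces $H$. Apply the resulting inequalities to
$w(\cdot,y)$ and integrate over $Q$. Poincar\'e's inequality in $x$ lets
us shrink $\rho\Omega_x$ to $\Omega_x/\beta$ at the cost of a power of
$\beta$. We obtain, with some $\lambda\le1$ satisfying
$\lambda\gtrsim1$,
\begin{gather}
\int w^2d\pi\lesssim e^{\beta b}\,\E(w)\,,\label{eq:f1}\\
\lambda\int w^2d\pi\le\E(w)+\int_Ow^2d\pi\,.\label{eq:f2}
\end{gather}
By Eq.\ (\ref{eq:f1}), survival beyond $t_*=e^{\beta(b+a)}$ is
negligible for any fixed $a>0$. So $p(t)\gtrsim1$ if $\theta>b$.

Suppose $\theta\le b$, and cut the time axis into windows of length
$t/2$. Let $t_O$ be the time spent in $O$ during one window. By
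Eq.\ (\ref{eq:f2}) and the Feynman-Kac formula, the integral of
$e^{-t_O}$ over surviving paths started from $\pi$ is at most
$e^{c\beta-\lambda t/2}$. Paths that survive a window with
$t_O<\lambda t/4$ thus have negligible weight. Now start from $\pi$
restricted to $O$. The surviving density never exceeds $\pi$, so the
same conclusion holds for all windows up to $t_*$ together. Consider
\[
I=\int_0^{t_*}1\big[z(t')\in O,\ t'<\tau\le t'+t\big]\,dt'\,.
\]
By the Markov property, its integral over paths is at most $t_*p(t)$. On
the other hand, if $t<\tau\le t_*$, the last complete window before
$\tau$ contributes at least $\lambda t/4$ to $I$, apart from the paths
just excluded. Up to a negligible error,
\[
(\lambda t/4)\,[\pi(O)-p(t)]\le t_*\,p(t)\,.
\]
Hence $p(t)\gtrsim t/t_*$. As $a$ is arbitrary, Eq.\ (\ref{eq:p}) holds
in both directions.

It remains to remove the walls. Apply the argument for
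Eq.\ (\ref{eq:p}) in a slab of thickness $2\ell$ along each added wall.
Both $\E(u)$ and $\pi(O)$ acquire a factor $\ell$. Starting points
within $\ell$ of these walls therefore contribute an exponentially small
share of $p(t)$, once $\eta\ll A-\theta$. The other trajectories reach
the walls with negligible probability. This proves ($ii$).

To make the formulas explicit, we take a two-dimensional droplet of
linear size $x\ge0$ and misfit $xg$, where $g$ is a fixed profile of
zero mean and unit norm. Its perimeter, area and misfit energies add up
to
\begin{equation}
\begin{split}
F&=\sigma x-\tfrac12\mu x^2+\tfrac12\|xg-\psi\|^2\\
&=(\sigma-q)x-\tfrac12\kappa x^2+\tfrac12\|\psi\|^2\,,
\end{split}
\label{eq:drop}
\end{equation}
with $q=\langle g,\psi\rangle$ and $\kappa=\mu-1$. The norm includes the
vacancy modulus, and $\sigma$ may depend on $T$. The driving force is
$\mu=(T_s-T)/(T_s-T_1)$, where $T_s$ is the equilibrium transition
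temperature and $T_1$ is the temperature at which the area term balances
the misfit. We take $B=\{x\ge X\}$, with $X$ and the box large. A local
minimum must lie in the valley $\psi=xg$, along which $F$ is concave, so
the parent is the only one outside $B$. The saddle, at $x=q=\sigma/\mu$,
has height $b_\infty=\sigma^2/2\mu$.

For $T_1<T<T_s$ we have $\kappa<0$. The droplet can grow only as fast as
the vacancies follow it, and the product is ferrite. The valley is a
route of height $A+b_\infty$. No route is lower, since on the plane
$q=\sigma/\mu$
\[
F\ge b_\infty+\tfrac12|\kappa|(x-\sigma/\mu)^2\,,
\]
and this plane can first be reached only on a slow segment. A route that
avoids it arrives at $x=X$ with $q<\sigma/\mu$. The same bound holds
there, and exceeds $A+b_\infty$ for large $X$. Thus
\begin{equation}
H=A+b_\infty\qquad(T>T_1)\,,
\label{eq:HF}
\end{equation}
which is the additive exponent of Turnbull and Fisher \cite{TF}.

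For $T<T_1$, a droplet beyond the ridge $\kappa x=\sigma-q$ runs away
with $\psi$ frozen, and the product is martensite. The frozen energy is
concave, so equality holds in ($ii$). Take $X>\sigma/\kappa$ and put
$b_0=\sigma^2/2\kappa$. Then $b=[\sigma-q]_+^2/2\kappa$ for $q\ge0$, and
$b\ge b_0$ for $q<0$. Also $V\ge q^2/2$, with equality for $\psi=qg$.
Minimizing over $q$ in Eq.\ (\ref{eq:S}) gives
\begin{equation}
S(\theta)=
\begin{cases}
\dfrac{r\sigma^2}{2(1+r\kappa)}-\theta\,, & \theta\le\theta_r\,,\\[3mm]
\dfrac r2\,\big[\sigma-\sqrt{2\kappa\theta}\,\big]_+^2\,,
& \theta\ge\theta_r\,,
\end{cases}
\label{eq:SM}
\end{equation}
where $\theta_r=b_0[r\kappa/(1+r\kappa)]^2$. If $A\ge b_0$, nucleation
is complete by the time scale of diffusion. If $A<b_0$,
\begin{equation}
H=\min_q\big\{\tfrac12q^2+\max(A,b)\big\}=A+S(A)\big|_{r=1}\,.
\label{eq:HM}
\end{equation}
This height is attained by moving slowly along $x=0$ to $\psi=qg$ and
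then crossing fast. Conversely, let a route first meet the ridge at some
$q$. There $F\ge q^2/2+b$. The last slow point up to that moment has the
same $q$ and lies on the near side, where $F\ge q^2/2$. So the height is
at least $q^2/2+\max(A,b)$. A route with no such slow point has $q=0$
and height at least $b_0$. One that reaches $x=X$ before the ridge has
$F>\kappa X^2/2>b_0$ there. The minimum in Eq.\ (\ref{eq:HM}) is at most
$b_0$, so neither does better.

We can now test Eq.\ (\ref{eq:sc}). Its barrier falls from the frozen
value $b_0=b(0)$ to the relaxed saddle height $b_\infty$ around $t=1/D$.
The exponent of its solution is therefore
$\min\{b_0,\max(A,b_\infty)\}$. Whenever ($i$) applies, $H$ is at least
this large, since $H>A$ and $H\ge b_\infty$. For the droplet, $H$ is
strictly larger throughout the ferrite range, and also below $T_1$ when
$\theta_1<A<b_0$, where $\theta_1=b_0\kappa^2/\mu^2$. In the ferrite
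range Eq.\ (\ref{eq:sc}) takes the larger of two barriers which should
be added. At $A=b_\infty$ the true time $1/J$ is, to exponential
accuracy, the square of the estimate.

To pass from one site to the TTT diagram, we assume independent,
Poisson-distributed sites and adopt the usual growth rules. Ferrite
grains grow in $d$ dimensions at a constant, diffusion-limited speed
$G=e^{-\beta A+o(\beta)}$. The Kolmogorov-Avrami formula \cite{KJMA}
then reads
\[
-\ln(1-\delta)=\omega\,G^d\int_0^t(t-t')^d\,dP(t')\,,
\]
where $\omega$ is the site density times the volume of a unit ball. For
$t_1\ll t\ll1/J$, Eq.\ (\ref{eq:steady}) shows that the integral is
$[1+o(1)]Jt^{d+1}/(d+1)+O(P(t_1)t^d)$. The first term produces a finite
$\delta$ at $\theta=(dA+H)/(d+1)$. By Eq.\ (\ref{eq:rate}), the second
term is exponentially smaller at that time if $r>d/(d+1)$. In this case,
for every $0<\delta<1$,
\begin{equation}
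t_\delta=[1+o(1)]
\left[\frac{(d+1)\,|\ln(1-\delta)|}{\omega\,G^dJ}\right]^{1/(d+1)}.
\label{eq:tF}
\end{equation}
For the droplet ($d=2$), the leading behaviour is
\begin{equation}
k_BT\ln\Gamma t_\delta=A+\frac{\sigma^2\,(T_s-T_1)}{6\,(T_s-T)}\,.
\label{eq:nose}
\end{equation}
These are $C$-curves, separated by finite shifts in $\ln t$, as in
($a$). For $r\le d/(d+1)$, the same estimates place
$k_BT\ln\Gamma t_\delta$ between $A+r(H-A)/d$ and $A+(H-A)/(d+1)$.

For martensite we use a random version of Fisher's partitioning rule
\cite{FHT}. An austenite grain of unit volume contains $N$ sites on
average. When a site fires, a plate instantly crosses the pocket of
austenite containing it. The plate converts a fraction $m$ of the pocket
and divides the rest in the ratio $\chi:1-\chi$. The $\chi$ are drawn
independently from a fixed law on $(0,1)$, and we put
$s=-\langle\chi\ln\chi+(1-\chi)\ln(1-\chi)\rangle$. Plates are thin and
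grains are large, so we hold $\beta m$ and $\beta^{-1}\ln N$ fixed as
$\beta\to\infty$.

The sites that have fired form a Poisson process of intensity $n=NP(t)$,
which we use as a clock. Follow the pocket containing a random point
\cite{BERT}. At each split the point is transformed with probability
$m$. Otherwise its pocket shrinks by a factor $(1-m)\tilde\chi$, where
the size-biased fraction $\tilde\chi$ has
$\langle\ln\tilde\chi\rangle=-s$. Hence the mean fraction obeys
$1-\delta=\langle(1-m)^{j(n)}\rangle$, where $j(n)$ counts the splits
along a surviving line of pockets. If their volumes are $v_i$, the $j$th
split occurs at $n_j=\sum_{i<j}e_i/v_i$, with independent unit
exponentials $e_i$. This sum lies between its last term and $j$ times
its largest term. The law of large numbers for $\ln v_i$ then gives
$(\ln n_j)/j\to s$ in probability. Thus $j(n)=[\ln n]_+/s+o(\beta)$, and
by bounded convergence
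\begin{equation}
-\ln(1-\delta)=\frac ms\,\big[\ln N-\beta S(\theta)\big]_++o(1)
\label{eq:dM}
\end{equation}
for $0<\theta<A$. This holds for any landscape giving equality in
($ii$).

For the droplet we can invert Eq.\ (\ref{eq:dM}). For
$0<\delta<1-N^{-m/s}$, define $q_\delta>0$ by
$q_\delta^2=2k_BT_0[\ln N+(s/m)\ln(1-\delta)]$. The martensite curves at
times below $1/D$ are
\begin{equation}
k_BT\ln\Gamma t_\delta=
\begin{cases}
\dfrac{(\sigma-q_\delta)^2}{2\kappa}\,,
& q_\delta\le\dfrac{\sigma}{1+r\kappa}\,,\\[3mm]
\dfrac r2\Big[\dfrac{\sigma^2}{1+r\kappa}-q_\delta^2\Big],
& \mbox{otherwise.}
\end{cases}
\label{eq:tM}
\end{equation}
A negative right side means that the fraction $\delta$ is already
present as $\theta\to0$. The fraction $\delta_0$ formed in this initial
burst is given by
\begin{equation}
-\ln(1-\delta_0)=\frac ms
\left[\ln N-\frac{\sigma^2}{2k_B(T_0+\kappa T)}\right]_+ .
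\label{eq:d0}
\end{equation}

Equation (\ref{eq:d0}) decides the mode of transformation. Where the
bracket is positive, the martensite is athermal. The burst contains
$Ne^{-\beta S(0)}$ nuclei, which is the number $N_0(T)$ postulated in
Ref.\ \cite{RS}. Since $S(0)-\theta\le S(\theta)\le S(0)$, further
holding raises $-\ln(1-\delta)$ by at most $(m/s)\ln\Gamma t$. The
curves are therefore horizontal as long as $m\ln\Gamma t\ll s$. The
temperature $M_s$ at which the burst sets in is independent of $D$, and
increases with $N$. If the bracket has a simple zero at $M_s<T_1$,
expanding it to first order gives $1-\delta_0=e^{-\alpha(M_s-T)}$, with
\begin{equation}
\alpha=\frac{m\ln N}{s}\,\frac{d}{dT}
\ln\frac{\sigma^2}{T_0+\kappa T}\bigg|_{T=M_s}.
\label{eq:alpha}
\end{equation}
This is feature ($b$). Yang and Bhadeshia \cite{YB} combined
partitioning with an assumed exponential growth of the number of nuclei
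on cooling. Here that number follows from Eq.\ (\ref{eq:lang})
\cite{NOTE}.

If the bracket in Eq.\ (\ref{eq:d0}) is negative at all $T<T_1$, there
is no burst and the martensite is isothermal. For constant $\sigma$, the
first branch of Eq.\ (\ref{eq:tM}) gives
$\ln\Gamma t_\delta\propto1/[T(T_1-T)]$. These are the $C$-curves of
feature ($c$).

The martensite curves can be continued past $1/D$ when
$\theta_1\le A<b_0$. Equations (\ref{eq:SM}) and (\ref{eq:HM}) then give
$S(A)=r(H-A)$. As $P$ is increasing, the lower bound on $P(t_1)$ from
($ii$) matches the upper bound in Eq.\ (\ref{eq:rate}) as $a\to0$. So
Eq.\ (\ref{eq:dM}) holds for $\theta\ge A$ with
\[
S(\theta)=\min\big\{r(H-A),\,[H-\theta]_+\big\}\,.
\]
The curves acquire an exactly horizontal stretch, over
$A<\theta<A+(1-r)(H-A)$. The quenched-in fluctuations have annealed out,
and the transformation pauses until steady nucleation takes over.

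In summary, we have replaced the self-consistent estimate of the
nucleation time by first-passage laws proved from the Langevin
equations. With Avrami growth and Fisher partitioning they give the TTT
curves at finite transformed fractions, a martensite-start temperature,
the Koistinen-Marburger coefficient, and a criterion for athermal or
isothermal behaviour.

The growth rules and the independence of the sites remain assumptions,
so autocatalysis is not included. We have not computed the prefactor of
$J$. In two regions the nuclei formed around $t=1/D$ can matter, and we
have only bounds on their number: ferrite with $r\le d/(d+1)$, and
martensite beyond $1/D$ with $A<\theta_1$. Alloy steels contain a second
slow field, the carbon density, with its own activation energy. Routes
with two kinds of slow segment would be a natural starting point for the
bainite part of their diagrams.

\end{document}
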